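\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
  \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
  \newtheorem*{definition}{Definition}

\numberwithin{equation}{section}

\newcommand\qbin[3]{\left[\begin{matrix} #1 \\ #2 \end{matrix} \right]_{#3}}
\newcommand\inv{\operatorname{inv}}
\newcommand\coinv{\operatorname{coinv}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\FF{\mathbb{F}}
\newcommand\NN{\mathbb{N}}
\newcommand\ul[1]{\underline{#1}}

\begin{document}
\title{The negative $q$-binomial by reversing pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The expansion of the negative $q$-binomial due to Fu, Reiner, Stanton and
Thiem is shown to be a regrouping of MacMahon's inversion formula.
The same regrouping proves their $(q,t)$-positivity theorem, and a short
proof of their cyclic sieving theorem is also given.
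\end{abstract}

\maketitle

\section{The inversion formula}

For $0\le k\le n$, let $\Omega_{n,k}$ be the set of rearrangements of the
word $0^{n-k}1^k$. Given such a word $\omega$, let $\inv(\omega)$ count
the ways to choose a $1$ and a later $0$, and let $\coinv(\omega)$ count
the ways to choose a $0$ and a later $1$. Thus
\begin{equation}
\label{total}
\inv(\omega)+\coinv(\omega)=k(n-k).
\end{equation}
MacMahon's classical formula\footnote{Both sides are $1$ when $k=0$ or $k=n$,
and both satisfy $F(n,k)=F(n-1,k)+q^{n-k}F(n-1,k-1)$; for the sum, remove
the first letter.} for the $q$-binomial coefficient \cite[p.~40]{A} reads
\begin{equation}
\label{gf}
\qbin{n}{k}{q}:=\prod_{i=0}^{k-1}\frac{q^n-q^i}{q^k-q^i}
=\sum_{\omega\in\Omega_{n,k}}q^{\inv(\omega)}.
\end{equation}
At negative $q$ this sum has terms of both signs. The main theorem of
Fu, Reiner, Stanton and Thiem \cite{FRST} replaces it by a sum over fewer
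words, whose terms all have the same sign when $q\le -2$.

Section~\ref{main-section} proves that theorem (Theorem~\ref{main}) in a
few lines by grouping the terms of \eqref{gf}. The next two sections, which
are not needed for it, shorten the proofs of the other two theorems in
\cite{FRST}. Section~\ref{qt-section} applies the same grouping to the
$(q,t)$-binomial (Theorem~\ref{qt}), and Section~\ref{csp-section} treats
cyclic sieving (Theorem~\ref{csp}). Section~\ref{remarks-section} compares
the arguments with earlier work, the closest being that of Ehrenborg and
Readdy \cite{ER}, who group words in the same manner for a different pairing.

\section{The expansion at negative $q$}
\label{main-section}

With $q$ an indeterminate, set
$$
\qbin{n}{k}{q}':=(-1)^{k(n-k)}\qbin{n}{k}{-q}.
$$
The expansion uses the following pairing from \cite[\S 2]{FRST}.

\begin{definition}
Cut $\omega\in\Omega_{n,k}$ into {\it blocks}, working from left to right.
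If what remains has an odd number of ones and at least two letters, cut off
two letters, called a {\it pair}. Otherwise cut off one letter.
Blocks will be underlined.

Let $\Omega'_{n,k}$ consist of the words with no block $\ul{01}$. For
$\omega\in\Omega'_{n,k}$, let $p(\omega)$ be the number of blocks
$\ul{10}$, and put $a(\omega):=\inv(\omega)-p(\omega)\ge 0$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1]{FRST}}]
\label{main}
If $0\le k\le n$, then
$$
\qbin{n}{k}{q}'=\sum_{\omega\in\Omega'_{n,k}}q^{a(\omega)}(q-1)^{p(\omega)}.
$$
\end{theorem}

Define the {\it class} of $\omega\in\Omega'_{n,k}$ to be the set of
$2^{p(\omega)}$ words obtained by reversing any subset of its pairs $\ul{10}$.
For example, the ten words of $\Omega_{5,3}$ fall into five classes:
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|}\hline
\omega\in\Omega'_{5,3}&\text{rest of its class}
  &\text{sum of }(-1)^{\coinv}q^{\inv}\\ \hline\hline
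\ul{00}\ \ul{11}\ \ul{1}& &1\\ \hline
\ul{10}\ \ul{0}\ \ul{1}\ \ul{1}&\ul{01}\ \ul{0}\ \ul{1}\ \ul{1}&q(q-1)\\ \hline
\ul{10}\ \ul{1}\ \ul{10}&
 \ul{01}\ \ul{1}\ \ul{10},\quad \ul{10}\ \ul{1}\ \ul{01},\quad
 \ul{01}\ \ul{1}\ \ul{01}&q^2(q-1)^2\\ \hline
\ul{11}\ \ul{00}\ \ul{1}& &q^4\\ \hline
\ul{11}\ \ul{10}\ \ul{0}&\ul{11}\ \ul{01}\ \ul{0}&q^5(q-1)\\ \hline
\end{array}
$$

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{total} and \eqref{gf}, the left side is the sum of
$(-1)^{\coinv}q^{\inv}$ over $\Omega_{n,k}$.
Reversing a pair moves no cut, since it preserves the number of ones to the
right of every cut. Hence the classes partition $\Omega_{n,k}$.
Each reversal $\ul{10}\mapsto\ul{01}$ multiplies the summand by $-1/q$, so
the class of $\omega\in\Omega'_{n,k}$ contributes
$$
(-1)^{\coinv(\omega)}q^{\inv(\omega)}(1-1/q)^{p(\omega)}
=(-1)^{\coinv(\omega)}q^{a(\omega)}(q-1)^{p(\omega)}.
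$$
Finally, $\coinv(\omega)$ is even. Indeed, the two zeroes of a block
$\ul{00}$ precede equally many ones, while by the cutting rule the zero of
a block $\ul{0}$ or $\ul{10}$ precedes an even number of ones.
\end{proof}

The unsigned form comes from the same classes.

\begin{corollary}[{\cite[Corollary 2]{FRST}}]
\label{cor}
If $0\le k\le n$, then
$$
\qbin{n}{k}{q}=\sum_{\omega\in\Omega'_{n,k}}q^{a(\omega)}(q+1)^{p(\omega)}.
$$
\end{corollary}

\begin{proof}
The class of $\omega$ contributes $q^{\inv(\omega)}(1+1/q)^{p(\omega)}$
to \eqref{gf}.
\end{proof}

\section{Positivity of the $(q,t)$-binomial}
\label{qt-section}

For an integer $q$ with $|q|\ge2$, the $(q,t)$-binomial of \cite{RSW,RS} is
the rational function
\begin{equation}
\label{qt-defn}
\qbin{n}{k}{q,t}:=\prod_{i=0}^{k-1}\frac{1-t^{q^n-q^i}}{1-t^{q^k-q^i}}.
\end{equation}
The exponents in its numerator and denominator have the respective sums
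$$
N:=kq^n-\frac{1-q^k}{1-q},\qquad K:=kq^k-\frac{1-q^k}{1-q}.
$$

\begin{theorem}[{\cite[Theorem 3]{FRST}}]
\label{qt}
For integers $q\le-2$ and $0\le k\le n$, the function \eqref{qt-defn}
belongs to $(-1)^{k(n-k)}\NN[t,t^{-1}]$. Its coefficients are symmetric
about the exponent $\frac12k(q^n-q^k)$. Its lowest and highest terms have
coefficients $\pm1$, and their exponents are
$$
\begin{array}{c|cc}
 &k\text{ even}&k\text{ odd}\\ \hline
n\text{ even}&(0,\ N-K)&(-K,\ N)\\
n\text{ odd}&(N,\ -K)&(N-K,\ 0).
\end{array}
$$
\end{theorem}

\begin{proof}
Put $x_i:=t^{q^i}$. For $i<j$, summing a geometric series gives
$$
d_{i,j}:=\frac{x_{j+1}-x_{i+1}}{x_j-x_i}
=\frac{x_j^q-x_i^q}{x_j-x_i}
=-\sum_{s=1}^{-q}x_i^{q+s-1}x_j^{-s}.
$$
The first summand is $x_{i+1}/x_j$, so
\begin{equation}
\label{signs}
d_{i,j}\quad\text{and}\quad d_{i,j}+x_{i+1}/x_j
\quad\text{both lie in }-\NN[t,t^{-1}].
\end{equation}
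For $0\le i\le j\le n$ set
$$
L_{i,j}:=\prod_{h=i}^{j-1}\frac{x_n-x_h}{x_j-x_h},\qquad
D_{i,j}:=\prod_{h=i}^{j-1}d_{h,j},
$$
and let $L_{i,j}:=0$ outside this range. Then \eqref{qt-defn} is $L_{0,k}$.
Within this range, and for $i<n$, cancelling common factors shows that
$$
L_{i+1,j}=\frac{x_j-x_i}{x_n-x_i}L_{i,j},\qquad
D_{i,j}L_{i+1,j+1}=\frac{x_n-x_j}{x_n-x_i}L_{i,j}.
$$
These give the two Pascal relations of Reiner and Stanton
\cite[Proposition 4.1]{RS}:
\begin{align}
L_{i,j}&=L_{i+1,j}+D_{i,j}L_{i+1,j+1},\label{P1}\\
L_{i,j}&=\frac{x_n}{x_j}L_{i+1,j}+\frac{x_i}{x_j}D_{i,j}L_{i+1,j+1}.\label{P2}
\end{align}

Expand $L_{0,k}$ in $n$ steps down to $L_{n,n}=1$, recording $0$ on taking
the first term of a relation and $1$ on taking the second. This produces a
sum over $\Omega_{n,n-k}$. At $L_{i,j}$ there are $j-i$ zeroes and $n-j$
ones still to come, so the cuts up to that point are known. We may therefore
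use \eqref{P2} just after a $0$ that opens a pair, and \eqref{P1} at all
other steps. A block starting at $L_{i,j}$ then contributes this factor:
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|c|c|c|}\hline
\ul{0}&\ul{1}&\ul{00}&\ul{11}&\ul{10}&\ul{01}\\ \hline
1&D_{i,j}&x_n/x_j&D_{i,j}D_{i+1,j+1}&d_{i,j}D_{i+1,j}
 &(x_{i+1}/x_j)D_{i+1,j}\\ \hline
\end{array}
$$
Thus a word $\omega\in\Omega'_{n,n-k}$ contributes a power of $t$ times
$\inv(\omega)$ factors of the form $d_{h,j}$, since each $1$ supplies one
such factor for every later $0$. Reversing a pair does not affect the
factors from the other blocks. So summing over the class of $\omega$ merely
replaces $d_{i,j}$ by $d_{i,j}+x_{i+1}/x_j$ in each block $\ul{10}$.
By \eqref{signs}, the result lies in $(-1)^{\inv(\omega)}\NN[t,t^{-1}]$.
This sign is $(-1)^{k(n-k)}$, because $\coinv(\omega)$ is even.

The other assertions can be read off one factor at a time. The expansions
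of $(1-t^A)/(1-t^B)$ at $t=0$ and $t=\infty$ begin with
$$
\pm t^{\min(A,0)-\min(B,0)}\quad\text{and}\quad
\pm t^{\max(A,0)-\max(B,0)}.
$$
In \eqref{qt-defn}, every $A$ has sign $(-1)^n$ and every $B$ has sign
$(-1)^k$, which gives the extreme terms. Replacing $t$ by $t^{-1}$ divides
each factor by $t^{A-B}=t^{q^n-q^k}$, which gives the symmetry.
\end{proof}

\section{Cyclic sieving for unitary subspaces}
\label{csp-section}

Now let $q$ be a prime power, and write $Q:=-q$. The isometry group $U_n$ of
a nondegenerate $n$-dimensional Hermitian space over $\FF_{q^2}$ has order
$q^{\binom n2}\prod_{i=1}^n(q^i-(-1)^i)$, and is transitive on the
nondegenerate $k$-dimensional subspaces, with stabilizer
$U_k\times U_{n-k}$; see \cite[Chapters 10, 11]{Grove}. As observed by
Shareshian (see \cite[\S4]{FRST}), the number of these subspaces is therefore
\begin{equation}
\label{count}
Q^{k(n-k)}\qbin{n}{k}{Q}.
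\end{equation}

Assume that $n$ is odd, and let $V:=\FF_{q^{2n}}$. For $m$ dividing $n$, put
$$
(\alpha,\beta)_m:=\Tr_{V/\FF_{q^{2m}}}(\alpha\beta^{q^n}).
$$
The involution $\beta\mapsto\beta^{q^n}$ commutes with the trace, and
restricts to $\beta\mapsto\beta^{q^m}$ on $\FF_{q^{2m}}$ because $n/m$ is
odd. Since the trace pairing is nondegenerate, $(\cdot,\cdot)_m$ is a
nondegenerate Hermitian form over $\FF_{q^{2m}}$. It is preserved by the
cyclic group $C:=\{c\in V:c^{q^n+1}=1\}$, acting by multiplication. So for
$0\le k\le n$, this group permutes the set $X$ of $k$-dimensional
$\FF_{q^2}$-subspaces of $V$ on which $(\cdot,\cdot)_1$ is nondegenerate.

The sieving polynomial\footnote{For odd $k$ this is the formula in
\cite[\S5]{FRST}. For even $k$, that formula has the exponents $Q^k-Q^i$ in
its denominators and a compensating prefactor $t^E$, where
$E=2\sum_{i=0}^{k-1}(Q^k-Q^i)$. The two functions are equal.} is
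\begin{equation}
\label{X}
X(t):=\prod_{i=0}^{k-1}\frac{1-t^{Q^{n-k}(Q^i-Q^k)}}{1-t^{Q^i-Q^k}}
\cdot\prod_{i=0}^{k-1}\frac{1-t^{Q^i-Q^n}}{1-t^{Q^i-Q^k}}.
\end{equation}
Both products lie in $(-1)^{k(n-k)}\NN[t,t^{-1}]$, the first by summing
geometric series, and the second by Theorem~\ref{qt} at $(Q,t^{-1})$.
The exponents in the numerators are positive, so there is no pole at $t=0$,
and $X(t)\in\NN[t]$.

\begin{theorem}[{\cite[Theorem 9]{FRST}}]
\label{csp}
If $c\in C$ and a complex root of unity $\zeta$ have the same order, then
$c$ fixes exactly $X(\zeta)$ elements of $X$.
\end{theorem}

\begin{proof}
Let $A$ be this order. Then $Q^n\equiv1\bmod A$, so the multiplicative order
$m$ of $Q$ modulo $A$ divides $n$. Being odd, $m$ is also the order of
$Q^2=q^2$, whence $\FF_{q^2}(c)=\FF_{q^{2m}}$. Thus the
$\FF_{q^2}$-subspaces fixed by $c$ are the $\FF_{q^{2m}}$-subspaces $W$.
For $\beta\in W$, the set $(W,\beta)_m$ is either $0$ or $\FF_{q^{2m}}$,
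and $(W,\beta)_1$ is its image under the surjective trace to $\FF_{q^2}$.
Hence the two forms have the same radical on $W$. It follows that $c$ has no
fixed points in $X$ unless $m$ divides $k$. In that case \eqref{count}, with
$-q^m=Q^m$ in place of $Q$, gives their number as
\begin{equation}
\label{fixed}
Q^{k(n-k)/m}\qbin{n/m}{k/m}{Q^m}
=\prod_{\substack{0\le i<k\\ m\mid i}}Q^{n-k}\,\frac{Q^n-Q^i}{Q^k-Q^i}.
\end{equation}

For $i\ne j$, the function $1-t^{Q^i-Q^j}$ vanishes at $\zeta$ exactly when
$i\equiv j\bmod m$, and then the zero is simple. So the second product in
\eqref{X} vanishes at $\zeta$ to order
$\lceil k/m\rceil-\lfloor k/m\rfloor$. As the first product is a Laurent
polynomial, $X(\zeta)=0$ unless $m$ divides $k$. If $m$ does divide $k$,
all the exponents indexed by $i$ in \eqref{X} are congruent to $Q^i-1$
modulo $A$. As $t\to\zeta$, each fraction then tends to $1$ if $m\nmid i$,
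and to the ratio of its exponents if $m\mid i$. This gives \eqref{fixed}.
\end{proof}

\section{Remarks on earlier work}
\label{remarks-section}

\subsection{The inductive proof of Theorem~\ref{main}}
The only earlier proof known to us is the one in \cite{FRST}. It iterates the
$q$-Pascal relation, derives a signed recurrence for each parity of $k$, and
matches the five resulting terms with the five possible first blocks,
tracking both $a$ and $p$. Corollary~\ref{cor} then takes a second induction,
again by cases, to show that $\inv(\omega)\equiv k(n-k)\bmod2$ on
$\Omega'_{n,k}$. In Section~\ref{main-section}, invariance of the cuts
replaces the first induction, and counting coinversions replaces the second.
The sole input is \eqref{gf}, which involves neither signs nor pairs. One
also sees where the excluded words go: they supply the $-1$ in each
factor $q-1$.

\subsection{Boolean decompositions}
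Summing over the orbits of commuting involutions is an old device; see Foata
and Strehl \cite{FS}. Cai and Readdy \cite{CR} use Boolean decompositions to
explain expansions of $q$-Stirling numbers in $q$ and $1+q$, and Hersh,
Shareshian and Stanton \cite{HSS} explain the cancellation in \eqref{gf} at
$q=-1$ homologically.

The idea of grouping $\Omega_{n,k}$ by reversing adjacent letters appears in
Ehrenborg and Readdy \cite[Theorem 2.2, Corollary 2.3]{ER}, who pair the
fixed positions $(1,2),(3,4),\ldots$. They obtain a different, more compact
expansion, whose terms need not share a sign at negative $q$. For instance,
their expansion and Theorem~\ref{main} give, respectively,
$$
\qbin{4}{2}{q}'=1-q(q-1)^2+q^4=1+q(q-1)+q^2+q^3(q-1).
$$
What is added here is that the pairing of \cite{FRST}, although it depends on
the word, is itself unchanged by reversals, and that it forces the sign of
every class.

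\subsection{The proofs of Theorems~\ref{qt} and~\ref{csp}}
Reiner and Stanton \cite[\S5]{RS} expand the $(q,t)$-binomial by iterating
one Pascal relation. The proof of Theorem~\ref{qt} in \cite{FRST} also uses
just one, and must then recombine three of the four terms of its iterate.
Switching between \eqref{P1} and \eqref{P2} reduces this to the cancellation
of one monomial in \eqref{signs}.

The proof of Theorem~\ref{csp} follows the plan of \cite[\S5]{FRST}, a unitary
counterpart of \cite[Theorem 9.4]{RSW}: count subspaces over a larger field,
then count zeroes. Working with the order of $-q$ modulo $A$ removes the
divisibility analysis of \cite[Proposition 10]{FRST}, as well as the case
distinctions on $A$ and on the parity of $k$.

\end{document}
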